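\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{GS}{Generic smoothness}
\newtheorem*{CS}{Curve selection}
\newtheorem*{PH}{Poincar\'e--Hopf theorem}

\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bu}{\mathbf{u}}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The maximum likelihood degree and the Poincar\'e--Hopf theorem]{The maximum likelihood degree and the classical Poincar\'e--Hopf theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Huh's theorem that a general master function on a smooth very affine variety $U$ has $(-1)^{\dim U}\chi(U)$ critical points, all nondegenerate. For general complex exponents, the real part of the logarithmic differential of the master function is nowhere normal to a large sphere in $U$, so the classical Poincar\'e--Hopf theorem counts its zeros. The proof uses no compactification, resolution of singularities, characteristic classes, or constructible sheaves.
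\end{abstract}

\maketitle

\section{Introduction}

The likelihood equations of a discrete algebraic statistical model describe the critical points of a monomial on a subvariety of an algebraic torus. For the complement of an essential hyperplane arrangement, Varchenko conjectured that the number of these points is the Euler characteristic up to sign, and proved it for real arrangements \cite{Varchenko}. Orlik and Terao settled the complex case \cite{OT}. Nonlinear versions under additional hypotheses were found in \cite{Silvotti,CHKS}, and Huh proved the statement for every smooth very affine variety \cite[Theorem 1]{Huh}. The purpose of this paper is to deduce Huh's theorem directly from three textbook facts.

\subsection{Huh's theorem}

Let $U$ be a smooth irreducible complex algebraic variety of dimension $r$. We assume that $U$ is \emph{very affine}, and fix any closed embedding
\[
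f=(f_1,\ldots,f_n): U \longrightarrow (\C^*)^n.
\]
The \emph{master function} with exponent $\bu\in\Z^n$ is $\varphi_\bu=f_1^{u_1}\cdots f_n^{u_n}$. Its number of critical points for general $\bu$ is called the \emph{maximum likelihood degree} of $U$.

\begin{Theorem}[Huh]\label{main}
There is a nonzero polynomial $F$ in $n$ variables such that, for every $\bu\in\Z^n$ with $F(\bu)\neq0$,
\begin{enumerate}
\item the critical set of $\varphi_\bu$ in $U$ is finite;
\item the Hessian of $\varphi_\bu$ is nondegenerate at each point of this set;
\item the set has exactly $(-1)^r\chi(U)$ elements.
\end{enumerate}
\end{Theorem}

The substance of the theorem is the third assertion, and the difficulty is that $U$ is not compact. Huh passes to a normal crossings compactification by Hironaka's theorem, identifies the count with the top Chern number of the logarithmic cotangent bundle, and evaluates that number by the logarithmic Poincar\'e--Hopf theorem. Silvotti had used the same tools, and had also given a Morse-theoretic argument on a further blowup \cite{Silvotti}.

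Two other proofs apply in the same generality. The earlier work of Franecki and Kapranov contains the count, stated for invariant one-forms on semiabelian varieties \cite[Corollary 1.5 and Proposition 2.2]{FK}. It rests on Kashiwara's index theorem and Ginsburg's formula for the characteristic cycle of a direct image under an open embedding. Liu, Maxim, and Wang gave a topological proof through the non-proper Morse theory of Palais and Smale \cite{LMW}; see \cite{KP} for circle-valued Morse theory on arrangement complements. All these methods yield more than Theorem \ref{main}. In particular, there are refinements involving Chern--Schwartz--MacPherson classes \cite{Huh,Esterov}, which we do not treat.

\subsection{Complex exponents and large spheres}

The logarithmic differential of the master function,
\[
\omega_\bu=\sum_{j=1}^n u_j\dlog f_j, \qquad \dlog f_j=df_j/f_j,
\]
makes sense for all $\bu\in\C^n$. Its number of zeros is constant on a nonempty Zariski open set, so we may do the count at an exponent which is not real.

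Place $U$ in an affine space, and let $\rho$ be the squared distance to the origin. Along an arc going to infinity on which $f_j$ has order $m_j$, the residue of $\omega_\bu$ is $\sum u_jm_j$, while the residue of $\partial\log\rho$ is a negative integer. If the imaginary parts of the $u_j$ are linearly independent over $\Q$, the first residue is never real. It follows that $\re\omega_\bu$ and $d\rho$ are linearly independent outside a compact set. We can therefore turn $\re\omega_\bu$ into $d\rho$ near infinity without creating zeros, and apply the Poincar\'e--Hopf theorem to a large ball in $U$.

The technique of comparing a logarithmic differential with the radial direction along a selected arc is Milnor's \cite[Section 4]{MilnorSing}; N\'emethi and Zaharia used it at infinity \cite{NZ}. The sums $\sum u_jm_j$ play the part that the residues along boundary divisors play in \cite{Silvotti,Huh}. Our contribution is Lemma \ref{infinity}, together with the observation that this lemma is all one needs to know about $U$ at infinity.

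\subsection{Organization}

Section \ref{tools} states the three facts we quote. Section \ref{critical} gives the usual argument for finiteness and nondegeneracy, Section \ref{boundary} proves the lemma at infinity, and Section \ref{count} does the count.

\section{Proof of Theorem \ref{main}}

The theorem is trivial when $U$ is a point, so we assume $r\ge1$.

\subsection{Three classical facts}\label{tools}

\begin{GS}
Let $p:X\to Y$ be a morphism between smooth irreducible complex varieties of the same dimension. Over some nonempty Zariski open subset of $Y$, the differential of $p$ is everywhere invertible and all fibers have the same finite cardinality, possibly zero.
\end{GS}

See \cite[Corollary III.10.7]{Hartshorne} and \cite[Proposition 7.16]{Harris}.

\begin{CS}
Let $Z\subseteq\R^N$ be an unbounded real algebraic set. There is an arc $\gamma:(0,\epsilon)\to Z$, whose coordinates are convergent Laurent series in $t$ with finitely many negative powers, such that $|\gamma(t)|\to\infty$ as $t\to0$.
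\end{CS}

This is \cite[Lemma 3.1]{MilnorSing} after the inversion $z\mapsto z/|z|^2$. Indeed, clearing denominators shows that the image of $Z\setminus\{0\}$ is $V\setminus\{0\}$ for a real algebraic set $V$, and this image accumulates at $0$. Milnor's lemma gives a real analytic $q:[0,\epsilon)\to\R^N$ with $q(0)=0$ and $q(t)\in V\setminus\{0\}$ for $t>0$. Take $\gamma=q/|q|^2$.

\begin{PH}
Let $M$ be a compact manifold with boundary. If a smooth vector field on $M$ has isolated zeros and points outward along the boundary, then the indices of its zeros add up to $\chi(M)$. At a zero where the derivative of the field is invertible, the index is the sign of its determinant.
\end{PH}

See \cite[Section 6]{MilnorTop}.

\subsection{The family of critical points}\label{critical}

The form $\omega_\bu$ is locally the differential of the holomorphic function $\sum u_j\log f_j$. We call a zero of $\omega_\bu$ \emph{nondegenerate} if the Hessian of this local primitive is nondegenerate there. The following argument is standard; compare \cite[Section 4]{OT}, \cite[Section 2]{FK}, and \cite[Section 2]{Huh}.

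\begin{lemma}\label{generic}
There are a nonzero polynomial $F$ and an integer $\delta\ge0$ such that, for every $\bu\in\C^n$ with $F(\bu)\ne0$, the form $\omega_\bu$ has exactly $\delta$ zeros, all nondegenerate.
\end{lemma}

\begin{proof}
Since $f$ is an embedding, the forms $\dlog f_j$ span every cotangent space of $U$. Hence
\[
X=\big\{(x,\bu)\in U\times\C^n \mid \omega_\bu(x)=0\big\}
\]
is a vector bundle of rank $n-r$ over $U$, and so is smooth and irreducible of dimension $n$. The fiber of the projection $p:X\to\C^n$ over $\bu$ is the zero set of $\omega_\bu$.

In local coordinates write $\omega_\bu=\sum_{k=1}^r a_k(x,\bu)\,dx_k$. The matrix $\partial a/\partial\bu$ has rank $r$, so the tangent space of $X$ is the kernel of $da$. The kernel of $dp$ is therefore the kernel of the Hessian $\partial a/\partial x$. Now apply generic smoothness to $p$, and choose $F\neq0$ vanishing outside the resulting open set.
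\end{proof}

\subsection{Independence at infinity}\label{boundary}

Set $f_0=(f_1\cdots f_n)^{-1}$. The functions $f_0,\ldots,f_n$ identify $U$ with a closed subvariety of the hypersurface $\{z_0\cdots z_n=1\}$ in $\C^{n+1}$. Thus
\[
\rho=|f_0|^2+\cdots+|f_n|^2
\]
is a positive function on $U$ with compact sublevel sets.

\begin{lemma}\label{infinity}
If $\im u_1,\ldots,\im u_n$ are linearly independent over $\Q$, then the set
\[
Z=\big\{x\in U \mid \text{$\re\omega_\bu$ and $d\rho$ are linearly dependent on $T_xU$}\big\}
\]
is bounded.
\end{lemma}

\begin{proof}
Each $1/f_j$ is the product of the other coordinates, so both forms are restrictions of real polynomial one-forms on $\C^{n+1}=\R^{2n+2}$. As $U$ is smooth, their dependence on $T_xU$ is a rank condition on these two forms and the differentials of the equations of $U$. Hence $Z$ is a real algebraic set.

Suppose that $Z$ is unbounded, and take an arc $\gamma$ in $Z$ by curve selection. Since no $f_j$ vanishes on $U$, we can write
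\[
f_j(\gamma(t))=t^{m_j}h_j(t),\qquad j=0,\ldots,n,
\]
where $m_j\in\Z$ and $h_j$ is a convergent power series with $h_j(0)\neq0$. The least $\mu$ of the $m_j$ is negative, because $\gamma$ goes to infinity. Since $m_0+\cdots+m_n=0$, the vector $(m_1,\ldots,m_n)$ is nonzero.

Consider the one-form
\[
\sigma=\sum_{j=0}^n\frac{|f_j|^2}{\rho}\,\dlog f_j,\qquad\text{which satisfies}\quad d\rho=2\rho\,\re\sigma .
\]
The weights $|f_j|^2/\rho$ are positive with sum $1$, and along $\gamma$ they tend to $0$ unless $m_j=\mu$. On the tangent vector $v=t\gamma'(t)\in T_{\gamma(t)}U$ we have $\dlog f_j(v)=m_j+th_j'/h_j\to m_j$. Therefore, as $t\to0$,
\[
\omega_\bu(v)\longrightarrow\sum_{j=1}^n u_jm_j\notin\R
\qquad\text{and}\qquad
\sigma(v)\longrightarrow\mu\in\R\setminus\{0\}.
\]
So for small $t$ the complex numbers $\omega_\bu(v)$ and $\sigma(v)$ are linearly independent over $\R$.

On the other hand, $\gamma(t)$ lies in $Z$, so $\re(\alpha\omega_\bu+\beta\sigma)$ vanishes on $T_{\gamma(t)}U$ for some real $\alpha,\beta$, not both zero. The forms $\omega_\bu$ and $\sigma$ are complex linear on this space. Evaluating at $v$ and at $\sqrt{-1}\,v$ gives $\alpha\omega_\bu(v)+\beta\sigma(v)=0$, a contradiction.
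\end{proof}

\begin{remark}
Lemma \ref{infinity} can fail for all the integral exponents that appear in Theorem \ref{main}. Take $U=\C^*$ and $f_1=x$, so that $\rho=|x|^2+|x|^{-2}$. For real $u$ we have $\re\omega_u=u\,d\log|x|$, and $Z$ is all of $U$. For $u=\sqrt{-1}$ we have $\re\omega_u=-d\arg x$, and $Z$ is the unit circle.
\end{remark}

\subsection{Proof of Theorem \ref{main}}\label{count}

Let $F$ and $\delta$ be as in Lemma \ref{generic}. For integral $\bu$ we have $d\varphi_\bu=\varphi_\bu\,\omega_\bu$. The critical points of $\varphi_\bu$ are thus the zeros of $\omega_\bu$, and at such a point the Hessians of $\varphi_\bu$ and $\log\varphi_\bu$ differ by a nonzero factor. It only remains to show that $\delta=(-1)^r\chi(U)$.

Choose $\bu\in\C^n$ with $F(\bu)\ne0$ and with imaginary parts linearly independent over $\Q$. These conditions exclude only a set of measure zero. By Lemma \ref{infinity}, there is an $R$ with $Z\subseteq\{\rho<R\}$. Note that $Z$ contains the zeros of $\omega_\bu$ and the critical points of $\rho$. In particular,
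\[
M=\{x\in U\mid\rho(x)\le R+1\}
\]
is a compact manifold with boundary, and the downward gradient flow of $\rho$ gives a deformation retraction of $U$ onto $M$. Hence $\chi(M)=\chi(U)$.

Take a smooth function $\lambda:U\to[0,1]$ equal to $0$ where $\rho\le R$ and to $1$ where $\rho\ge R+1$. Let $\xi$ be the vector field dual, in the metric induced from $\C^{n+1}$, to the real one-form
\[
(1-\lambda)\re\omega_\bu+\lambda\,d\rho .
\]
Along the boundary of $M$ the field $\xi$ is the gradient of $\rho$, so it points outward. Where $\rho\ge R$ it does not vanish, because $\re\omega_\bu$ and $d\rho$ are independent there. Where $\rho<R$ it is dual to $\re\omega_\bu$. The zeros of $\xi$ are therefore exactly the $\delta$ zeros of $\omega_\bu$.

Near one of these zeros, $\xi$ is the gradient of $\re g$, where $g$ is a holomorphic primitive of $\omega_\bu$ with nondegenerate Hessian. After a linear change of the local coordinates, the quadratic term of $g$ is $\sum_{k=1}^r x_k^2$, and that of $\re g$ is
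\[
\sum_{k=1}^r(\re x_k)^2-\sum_{k=1}^r(\im x_k)^2 .
\]
The derivative of $\xi$ at the zero is the Hessian of $\re g$ multiplied by a positive definite matrix, so the index is $(-1)^r$. (This is the familiar computation of \cite{AF}; see also \cite[Lemma 5.1]{Silvotti}.) The Poincar\'e--Hopf theorem now gives
\[
(-1)^r\delta=\chi(M)=\chi(U),
\]
as required. \qed

\end{document}
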